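\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks
\title[A counterexample to IMC]
{A counterexample to the Idempotent Measure Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{clm*}{Claim}

\newcommand{\FC}{\mathfrak C}
\newcommand{\NSOP}{\mathrm{NSOP}_1}
\newcommand{\Bet}{\mathsf{Bet}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\stab}{Stab}
\DeclareMathOperator{\tp}{tp}
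\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\Ess}{Ess}
\DeclareMathOperator{\Sk}{Sk}

\begin{document}
\begin{abstract}
We disprove the Idempotent Measure Conjecture. We expand the free group of
countable rank by one ternary relation, so that the resulting theory has a
non-realized idempotent generically stable type whose left and right stabilizers
are trivial. The conjecture therefore fails already for types on definable
groups. The same group carries an idempotent frequency interpretation measure
whose support has two minimal left ideals, which refutes the weaker conjecture on
support transitivity.
\end{abstract}
\maketitle

\section{Introduction}
On a locally compact group, the only idempotent probability measures are the Haar
measures of compact subgroups \cite{Pym62}. The Idempotent Measure Conjecture
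predicts the same behaviour for frequency interpretation measures (\emph{fim
measures}, \cite{HPS13}) on a type-definable group $G$. It asserts that a global
fim measure $\mu$ with $\mu*\mu=\mu$ is \emph{generically transitive}, that is,
concentrates on the type-definable subgroup
\[
 \stab_{\mathrm r}(\mu)=\{g\in G(\FC):\mu*\delta_g=\mu\};
\]
see \cite[Problem~3.41]{CGK}. For types, the fim condition is generic stability,
and this special case of the question is also posed in \cite{CGK}.

The conjecture is known under several hypotheses. For the group, it suffices to
be abelian \cite[Theorem~3.45]{CGK}, or definable and virtually solvable
\cite{Hof26a}. For the theory, it suffices to be stable \cite[Theorem~5.8]{CG22},
NIP \cite{Che26}, or $\NSOP$ \cite{Hof26b}; in the case of types, rosy is also
enough \cite{CGK}. Another version of the preprint \cite{Hof26b}, whose text we
have not seen, announces the NATP case in its title. In the negative direction,
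Hoffmann refuted a variant of the conjecture for automorphism groups
\cite[Appendix]{Hof26a}. That example does not concern definable groups.

We settle the conjecture by showing that the hypotheses in these theorems cannot
be dropped.

\begin{theorem}\label{thm:main}
There is a ternary relation $\Bet$ on the free group $G$ of countably infinite
rank such that the theory of $M=(G,\cdot,{}^{-1},1,\Bet)$ has a global $1$-type
$p$ with the following properties:
\begin{enumerate}[(i)]
\item $p$ is fim over $M$ and is not realized;
\item $p*\delta_g*p=p$ for every $g\in G(\FC)$, and in particular $p*p=p$;
\item $\delta_g*p*\delta_h=p$ only if $g=h=1$.
\end{enumerate}
Thus $p$ is a fim idempotent whose two stabilizers are trivial, and it is not
generically transitive.
\end{theorem}

Generic transitivity implies that $\mu$ is invariant under inversion. It also
implies that $\mu$ is \emph{support transitive}, meaning that $\mu*q=\mu$ for all
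$q\in\supp(\mu)$. The latter property is the subject of a weaker conjecture in
\cite{CGK}. By \cite[Proposition~2.5]{Hof26b} and
\cite[Proposition~6.2]{Hof26a}, both properties must fail for some fim idempotent
on our group. The witnesses are explicit.

\begin{cor}\label{cor:support}
Let $g\ne1$ and $q=p*\delta_g$. Then $q$ is a fim idempotent which is not
invariant under inversion. The measure $\mu=\frac12(p+q)$ is a fim idempotent
which is not support transitive, and its support has two minimal left ideals.
\end{cor}

The relation $\Bet$ is the betweenness relation of a tree on which $G$ acts
freely. A generic element leaves the identity in a new direction. If $a$ and $b$
are independent generic elements, then $ab$ is again generic, but it leaves the
identity in the same direction as $a$. The Cayley tree of a basis
$e_1,e_2,\ldots$ already displays this pattern. There, however, the formula ``$x$
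is a subword of $e_1\cdots e_n$'' holds of $e_1,\ldots,e_n$ and fails
generically, which violates generic stability. We therefore build a much richer
tree, with no invariant metric.

The difficulty is to control formulas with quantifiers. Call a sequence
$(a_i)_{i<\omega}$ in $G$ \emph{good} if its terms are distinct members of some
basis of $G$ and the elements $a_i^{\pm1}$ lie in pairwise distinct directions at
$1$. Theorem~\ref{thm:main} follows quickly from the next statement.

\begin{proposition}\label{prop:main}
The structure $M$ contains a good sequence. For every formula $\varphi(x;y)$
there is $m_\varphi<\omega$ with the following property. For each tuple $b$ in $M$
there is a truth value which, along every good sequence $(a_i)$, is the value of
$\varphi(a_i;b)$ for all but at most $m_\varphi$ indices $i$.
\end{proposition}

We prove this by a back-and-forth argument. A finite tuple is closed, a bounded
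number of times, under two operations: adding branch points of the tree, and
adding small algebraic extensions of subgroups. Each step has to keep the rank
bounded. For branch points we adapt the index count of Gaboriau and Levitt
\cite{GL95}. For algebraic extensions we use Jaikin-Zapirain's theorem on
$L^2$-closures \cite{Jai24}. The resulting dimension function plays the role that
it has in Hrushovski's constructions \cite{Hru93}. Our amalgamation of trees is
analogous to the amalgamation of right-ordered groups by Bludov and Glass
\cite{BG09}. We do not use Sela's work on the theory of free groups.

Section~\ref{sec:prelim} fixes the terminology and counts branch points.
Section~\ref{sec:flats} bounds algebraic extensions, and
Section~\ref{sec:amalgam} amalgamates actions on trees.
Section~\ref{sec:structure} constructs $M$ and its back-and-forth system. The
results above are proved in Section~\ref{sec:failure}.
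Appendix~\ref{app:rank} proves Jaikin-Zapirain's theorem in the form that we need.

\section{Preliminaries}\label{sec:prelim}

\subsection{Fim types and convolution}
Let $\FC$ be a monster model and $M\prec\FC$ a small submodel. We identify a
global type with its Dirac measure. For definable types $p,q$ on a group, $p*q$
is the type of $ab$, where $(a,b)\models p\otimes q$. We write $p^{(m)}$ for the
Morley powers of $p$, and $\check p$ for its image under inversion.

A global type $p$ is \emph{fim over $M$} if it is definable over $M$ and, for each
$\varphi(x;y)$, there are formulas $\theta_m\in p^{(m)}|M$ such that
\[
 \sup_{\bar a\models\theta_m}\ \sup_b\
 \frac1m\bigl|\{i\leqslant m:\varphi(a_i;b)\text{ disagrees with }p\}\bigr|
 \longrightarrow0 .
\]

\begin{lemma}\label{lem:criterion}
Suppose that a nonempty family of infinite sequences in $M$, called good,
satisfies the conclusion of Proposition~\ref{prop:main}. Then all good sequences
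converge to one global type $p$, and $p$ is fim over $M$.
\end{lemma}
\begin{proof}
Fix a good sequence $(e_i)$ and a formula $\varphi(x;y)$. Let $d_\varphi(y)$ say
that $\varphi(e_i;y)$ holds for a majority of the first $2m_\varphi+1$ terms. On
$M$, this formula defines the truth value in the hypothesis. Let
$\theta_m(x_1,\ldots,x_m)$ say that, for every $y$, at most $m_\varphi$ of the
formulas $\varphi(x_i;y)$ disagree with $d_\varphi(y)$.

Any $m$ terms of a good sequence, taken with distinct indices, satisfy $\theta_m$
in $M$ and hence in $\FC$. So every good sequence converges over $\FC$ to the type
$p$ defined by the formulas $d_\varphi$. By definability, a formula
$\theta(x_1,\ldots,x_m)$ over $M$ belongs to $p^{(m)}$ if and only if the iterated
limit of the truth values of $\theta(e_{i_1},\ldots,e_{i_m})$ is ``true''. Hence
$\theta_m\in p^{(m)}$, and the error in the definition of fim is at most
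$m_\varphi/m$.
\end{proof}

\subsection{Algebraic extensions}
Let $A\leqslant E$ be finitely generated subgroups of a free group. We call $E$
\emph{algebraic} over $A$ if no proper free factor of $E$ contains $A$; see
\cite{MVW07}. By the Kurosh theorem, if $H\leqslant G_1*G_2$, then
$(H\cap G_1)*(H\cap G_2)$ is a free factor of $H$. This gives (A2) and (A4)
below. Statement (A3) follows from (A2), and for (A1) one takes a free factor of
least rank containing $A$.
\begin{enumerate}[({A}1)]
\item Every finitely generated $B\geqslant A$ has a free factor which is algebraic
over $A$.
\item If $E\leqslant B$ is algebraic over $A$, then every free factor of $B$
containing $A$ contains $E$.
\item If $E$ is algebraic over $A$ and $C\geqslant A$ is finitely generated, then
$\gen{E,C}$ is algebraic over $C$.
\item If $A\leqslant H$ and $E\leqslant H*F$ is algebraic over $A*F$, then
$E=A_1*F$, where $A_1=E\cap H$ is algebraic over $A$.
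\end{enumerate}

\subsection{Trees}
A \emph{tree} is a nonempty set $X$ with a ternary operation $\med$, such that
every finite subset lies in a finite subalgebra which is the vertex set of a
simplicial tree with its usual median. These are the median pretrees of
\cite{Bow99}. Statements about finitely many points can be checked in a finite
simplicial tree, and we use such statements without comment.

Put $[x,y]=\{z:\med(x,y,z)=z\}$. Convex sets and convex hulls are defined from
these segments. A \emph{subtree} is a nonempty subalgebra; it need not be convex.
The subtree generated by a set consists of the medians of its triples. The
\emph{directions} at $z$ are the classes of the equivalence relation
$z\notin[x,y]$ on $X\setminus\{z\}$. We say that $z$ \emph{sees} a set in $m$
directions if the set meets $m$ directions at $z$. A \emph{branch point} has at
least three directions. A point which sees a subtree in three directions belongs
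to that subtree.

Let $W$ be a nonempty convex set. The \emph{components} of $X\setminus W$ are the
classes of the relation $[x,y]\cap W=\emptyset$. A \emph{gate} of $x$ is a point
$w$ with $[x,w]\cap W=\{w\}$. The points of a component all have the same gate, or
all have none. We order each component by putting $y\leqslant y'$ if $y'\in[y,w]$
for some, equivalently any, $w\in W$. The points above a given point form a
chain, and $y\vee y'=\med(y,y',w)$ is the least upper bound of $y$ and $y'$.

A \emph{cut} is a partition $(L,R)$ of $X$ into two nonempty convex sets. A
\emph{ray} is a chain with no last element for the order $x\in[l,y]$, where $l$ is
a fixed point of $X$. An \emph{end} is a class of unbounded rays, two of them being
equivalent if their hulls share a terminal segment. We use three ways of
enlarging a tree: inserting linear orders at cuts, attaching trees at points, and
adjoining the ends as leaves. On sufficiently large finite subtrees, these
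operations subdivide edges or attach finite trees, so each of them produces a
tree. We write $\overline X$ for $X$ with its ends adjoined. Every ray of $X$ is
bounded in $\overline X$.

\begin{definition}
A \emph{$G$-tree} is a tree $X$ with an action of the group $G$ and an invariant
partition into \emph{solid} and \emph{virtual} points, such that:
\begin{enumerate}[(i)]
\item $G$ acts freely on the set $X^\bullet$ of solid points;
\item each virtual point has exactly two directions, and both contain solid points.
\end{enumerate}
For $A\leqslant G$, an \emph{$A$-subtree} is an $A$-invariant subtree which is an
$A$-tree for the induced partition. Isomorphisms are required to preserve the
partition.
\end{definition}

Branch points are solid, so $X^\bullet$ is a subtree. Virtual points serve only to
remove inversions. An element $g$ \emph{inverts} a cut $(L,R)$ if $gL=R$. A
\emph{mirror} of $g$ is a virtual point which is fixed by $g$ and whose two
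directions are exchanged by $g$. A mirror of $g$ is its only fixed point, and it
lies on every segment $[z,gz]$.

\begin{lemma}\label{lem:mirror}
Let $Z$ be an $A$-subtree of an $A$-tree $X$. Then $Z$ has no inversions if and
only if $X$ has no inversions and $Z$ contains all mirrors of elements of $A$.
\end{lemma}
\begin{proof}
An inverted cut of $X$, or a mirror outside $Z$, induces an inverted cut of $Z$.

Conversely, let $a$ invert a cut $(L,R)$ of $Z$. Let $J$ be the set of points of
$X\setminus Z$ lying between every point of $L$ and every point of $R$. Order $J$
from $L$ to $R$; then $a$ reverses this order. A fixed point of $a$ in $J$ is a
mirror outside $Z$. If there is no fixed point, add $\{y\in J:y<ay\}$ to $L$ and the
rest of $J$ to $R$. This gives an inverted cut of the subtree $Z\cup J$, and no
other point of $X$ lies between its two sides. So it divides a segment $[l,r]$ of
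$X$, where $l\in L$ and $r\in R$, in a unique way. Pulling this division back along
$x\mapsto\med(x,l,r)$ gives its unique extension to a cut of $X$. By uniqueness,
$a$ inverts that cut.
\end{proof}

Inserting one virtual point at each inverted cut turns any $G$-tree into a
$G$-tree without inversions. Indeed, an element inverting a cut of the new tree
would invert a cut of the old one, and would then have a fixed point.

For $A\leqslant G$, the set of \emph{$A$-essential} points is
\[
 \Ess_A(X)=\{z\in X:z\text{ sees }Az\text{ in at least three directions}\}.
\]
These points are solid, and the set grows with $A$. Whether a point is essential
can be decided in any $A$-subtree containing it.

\subsection{Counting branch points}
The next two lemmas adapt the index argument of \cite{GL95}.

\begin{lemma}\label{lem:count}
Let a free group with finite basis $\Sigma$ act freely on a set. Let $K$ be a
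subset, and let $K_x\subseteq K\cap x^{-1}K$ for $x\in\Sigma$. Let
$f:K\to\mathbb Z$ and $f_x:K_x\to\mathbb Z$ have finite support and satisfy
$f_x(z)\leqslant\min\{f(z),f(xz)\}$. Form a graph on $K$ by joining $z$ to $xz$
whenever $z\in K_x$. Then, with $C$ ranging over its components,
\[
 \sum_{K}f-\sum_{x\in\Sigma}\sum_{K_x}f_x\ \geqslant\ \sum_C\max_C f .
\]
\end{lemma}
\begin{proof}
The graph is a forest, because the action is free. Root each component at a point
where $f$ is largest. Pair every other vertex with the first edge on its path to
the root. This uses every edge once, and the value of the vertex is at least the
value of the edge.
\end{proof}

\begin{lemma}\label{lem:index}
Let $A$ be free of finite rank $k$, and let $P$ be a finite nonempty set of solid
points of an $A$-tree, lying in distinct orbits. If $z\in P$ sees $AP$ in $v(z)$
directions, then
\[
 \sum_{z\in P}(v(z)-2)\leqslant2k-2 .
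\]
In particular, a cyclic subgroup has no essential points.
\end{lemma}
\begin{proof}
Work in the subtree of solid points. Fix a basis $\Sigma$ of $A$ and a ball
$Q\subseteq A$ of positive radius about $1$. Put $K=\hull(QP)$ and
$K_x=K\cap x^{-1}K$. Each of these sets is the hull of a finite nonempty set. Let
$f(z)+2$ be the number of directions in which $z$ sees $K$, and define $f_x$ from
$K_x$ in the same way. Each of the functions $f$ and $f_x$ has sum $-2$, so the
left side in Lemma~\ref{lem:count} is $2k-2$.

The points of $P$ lie in distinct components, and the component of $z\in P$
contains $Qz$. The function $f$ is nonnegative outside $QP$. Hence
$\sum_{z\in P}f(z)\leqslant2k-2$. Now let the radius tend to infinity.
\end{proof}

\section{A bound on algebraic extensions}\label{sec:flats}

\subsection{Flats}
Let $G$ be a countable free group with basis $\Sigma$, and fix a bi-invariant order
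on $G$. The series over $\mathbb Q$ with well-ordered support in $G$ form a
division ring $\mathcal D$. It is ordered by the sign of the leading coefficient
\cite{Neu49}. Let $V$ be the left $\mathcal D$-vector space with basis
$(\partial x)_{x\in\Sigma}$, and extend $\partial$ to $G$ by the rule
$\partial(gh)=\partial g+g\,\partial h$. For $S,S'\subseteq G$, let $V_S$ be the
span of $\partial S$, and put
\[
 d(S)=\dim V_S,\qquad d(S/S')=\dim(V_{S\cup S'}/V_{S'}),\qquad
 \cl(S)=\{g\in G:\partial g\in V_S\}.
\]
Then $\cl(S)$ is a subgroup, and $d(H)\leqslant\rk H$ for every subgroup $H$. A
\emph{flat} is a subgroup $A=\cl(A)$ with $d(A)<\infty$.

If $A$ is a flat, then $gA\mapsto\partial g+V_A$ embeds $G/A$ in $V/V_A$, because
$\partial g-\partial h=h\,\partial(h^{-1}g)$. The action of $G$ on $G/A$ becomes
the affine action $g\cdot u=gu+\partial g$. The following is a form of
Jaikin-Zapirain's theorem \cite[Theorem~1.1]{Jai24}. We prove it in
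Appendix~\ref{app:rank}.

\begin{fact}\label{fact:rank}
Every flat $A$ has rank $d(A)$, and the image of $G/A$ in $V/V_A$ is affinely
independent over $\mathbb Q$.
\end{fact}

\begin{lemma}\label{lem:flats}
Let $A$ and $F$ be finitely generated subgroups of $G$.
\begin{enumerate}[({F}1)]
\item $d(A)$ is the least rank of a subgroup containing $A$, and $\cl(A)$ is
algebraic over $A$. So $d$ and $\cl$ do not depend on $\Sigma$. They may be
computed inside any flat or any free factor of $G$ containing $A$.
\item If $A$ is a flat and $d(F/A)=\rk F$, then $\gen{A,F}=A*F$.
\item Suppose that $H*F$ is a flat or a free factor of $G$, and that $A\leqslant H$.
Then $d(A*F)=d(A)+\rk F$, and $A*F$ is a flat if $A$ is. In particular, free
factors of flats are flats.
\item If $A$ is a flat, then $G/A$ has a $G$-invariant linear order.
\end{enumerate}
\end{lemma}
\begin{proof}
(F1) Every subgroup containing $A$ has rank at least $d(A)$, and $\cl(A)$ attains
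this bound. So no proper free factor of $\cl(A)$ contains $A$. Every flat
containing $A$ contains $\cl(A)$, and by (A2) so does every free factor of $G$
containing $A$. Finally, $g\in\cl(A)$ if and only if $d(\gen{A,g})=d(A)$.

(F2) The group $\gen{A,F}$ has rank at least $\rk A+\rk F$. So the union of a basis
of $A$ and a basis of $F$ is a basis of it.

(F3) For the formula, compute inside $H*F$, in a basis adapted to this
decomposition. By (A4), $\cl(A*F)=A_1*F$ for some $A\leqslant A_1\leqslant H$. The
formula gives $d(A_1)=d(A)$, so $A_1=A$ if $A$ is a flat. For the last assertion,
take $A=1$.

(F4) Order $V/V_A$ lexicographically with respect to a basis. The elements of $G$
are positive in $\mathcal D$, so the affine action preserves this order.
\end{proof}

\subsection{Independent extensions}
Flats $B_1,\ldots,B_m$ containing a flat $A$ are \emph{independent over $A$} if the
sum of the spaces $V_{B_i}/V_A$ is direct. The next lemma is in the spirit of the
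dependent subgroup theorem of Louder and Wilton \cite{LW22}.

\begin{lemma}\label{lem:independent}
Let $A$ be a flat of rank $k$, and let $B_1,\ldots,B_m$ be independent over $A$.
Let $\Sigma_i\subseteq B_i$ be pairwise disjoint subsets of $\Sigma$, each with at
most one element. For all but at most $2^{3k+1}$ indices $i$, the subgroup
$\gen{A,\Sigma_i}$ is the free product $A*\gen{\Sigma_i}$ and is a free factor of
$B_i$.
\end{lemma}
\begin{proof}
The Schreier graph of a subgroup $H$ has vertex set $G/H$, and an edge labelled $x$
from $gH$ to $xgH$ for each $x\in\Sigma$. Let $\Gamma$ be the core of the Schreier
graph of $A$ at the base vertex. The base vertex and the vertices of valence at
least three divide $\Gamma$ into at most $3k$ arcs. The graph $\Gamma$ maps to the
Schreier graph $\Gamma_i$ of $B_i$. Given a union $\Delta$ of arcs, call an edge of
$\Delta$ \emph{$i$-private in $\Delta$} if its label is not in $\Sigma_i$ and no
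other edge of $\Delta$ has the same image in $\Gamma_i$.

Suppose that every nonempty union of arcs has an $i$-private edge. We can then list
the arcs as $\alpha_1,\ldots,\alpha_t$, so that $\alpha_s$ contains an edge $\eta_s$
which is $i$-private in $\alpha_1\cup\cdots\cup\alpha_s$. The image of $\alpha_s$
crosses the image of $\eta_s$ once, and it avoids the image of $\eta_{s'}$ for
$s'>s$. So replacing the image of each $\eta_s$ by the image of $\alpha_s$ is a
triangular change of basis in the fundamental groupoid of $\Gamma_i$. The new basis
contains the images of all the arcs. If $\Sigma_i\ne\emptyset$, it also contains
the loop at the base vertex labelled by the element of $\Sigma_i$. Regard the new
basis as the edge set of a graph with fundamental group $B_i$. The wedge of
$\Gamma$, with arcs as edges, and the loop (if any) maps to this graph injectively
on edges. Such a map identifies vertices and adds edges, so it embeds the
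fundamental group as a free factor. Hence $i$ satisfies the conclusion.

It remains to show that a nonempty union $\Delta$ of arcs cannot lack an
$i$-private edge for three different indices $i$. Write $|\Delta|$ for its number of
edges, and $|\Delta|-t_i$ for the number of their images in $\Gamma_i$. For a label
$x$, let $S_x\subseteq V/V_A$ be the set of initial vertices of the $x$-edges of
$\Delta$. Suppose that $S_x$ is nonempty and has $|S_x|-t_{i,x}$ images in
$\Gamma_i$. By Fact~\ref{fact:rank}, the differences of points of $S_x$ with equal
images span a $\mathbb Q$-space of dimension $t_{i,x}$. This space lies in
$V_{B_i}/V_A$. Independence therefore gives $\sum_it_{i,x}\leqslant|S_x|-1$.
Summing over the labels, we obtain $\sum_it_i<|\Delta|$.

On the other hand, suppose that $\Delta$ has no $i$-private edge, and that $u_i$ of
its edges have their label in $\Sigma_i$. Then $t_i\geqslant(|\Delta|-u_i)/2$. Since
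$\sum_iu_i\leqslant|\Delta|$, three such indices would give
$\sum_it_i\geqslant|\Delta|$.
\end{proof}

\begin{definition}
An element $x\in G$ is \emph{$n$-free} over a flat $A$ if $x\notin A$ and the
following holds. Every algebraic extension $E$ of $\gen{A,x}$ with
$d(E/\gen{A,x})\leqslant n$ has the form $A_1*\gen x$, where $A_1$ is algebraic over
$A$ and $d(A_1/A)=d(E/\gen{A,x})$.
\end{definition}

In this case $\gen{A,x}=A*\gen x$ by (F2). Taking $E=\cl(\gen{A,x})$ shows that
this subgroup is a flat.

\begin{proposition}\label{prop:bound}
For all $k,n<\omega$ there is $\kappa<\omega$ such that, for every flat $A$ of rank
at most $k$:
\begin{enumerate}[(a)]
\item the algebraic extensions $E$ of $A$ with $d(E/A)\leqslant n$ all lie in one
flat of rank at most $\kappa$;
\item in any basis of $G$, all but at most $\kappa$ elements are $n$-free over $A$.
\end{enumerate}
\end{proposition}
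\begin{proof}
We treat both parts by means of a family of pairs $(E_i,\Sigma_i)$ with
$d(E_i/A)\leqslant n+1$. In (a), the $E_i$ are the given extensions and
$\Sigma_i=\emptyset$. In (b), let $\Sigma$ be the given basis, and let $x_i$ range
over its elements which are not $n$-free. Put $\Sigma_i=\{x_i\}$, and let $E_i$ be
an extension witnessing the failure. If $x_i\in A$, take $E_i=A$.

Let $C\geqslant A$ be a flat with $E_i\not\leqslant C$. We claim that
$\gen{C,\Sigma_i}$ is not a free factor of $\cl(C\cup E_i)$ of the form
$C*\gen{\Sigma_i}$. If it were, it would be a flat by (F3), and it would contain
$E_i$ by (A2). In (a) this is an immediate contradiction. In (b), statements (A4)
and (F3) would show that $E_i$ is not a witness.

Put $C_0=A$. Given $C_t$, consider the indices with $E_i\not\leqslant C_t$. Choose a
maximal set of them for which the flats $\cl(C_t\cup E_i)$ are independent over
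$C_t$. By the claim and Lemma~\ref{lem:independent}, it has at most
$2^{3\rk C_t+1}$ elements. Let $C_{t+1}$ be the flat generated by $C_t$ and the
chosen groups $E_i$. Then
\[
 \rk C_{t+1}\leqslant\rk C_t+(n+1)2^{3\rk C_t+1}.
\]
By maximality, $d(E_i/C_{t+1})<d(E_i/C_t)$ whenever $E_i\not\leqslant C_t$. Hence
$C_{n+1}$ contains every $E_i$, and its rank is bounded in terms of $k$ and $n$.
This proves (a). It also proves (b), since a flat $C$ contains at most $\rk C$
elements of $\Sigma$.
\end{proof}

\section{Amalgamation of actions on trees}\label{sec:amalgam}

We first show that, when a subtree contains the essential points, the rest of the
tree is obtained from it by adding lines and attaching trees at points.

\begin{lemma}\label{lem:comb}
Let $Z$ be an $A$-subtree of an $A$-tree $Y$, with $\Ess_A(Y)\subseteq Z$. In each
component $K$ of $Y\setminus\hull(Z)$ without a gate, one can choose a nonempty
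upward closed chain $J_K$, equivariantly under $A$, such that:
\begin{enumerate}[(i)]
\item above every point of $K$ there is a least point of $J_K$;
\item if $J_K$ has a least element, then that element is solid.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to choose $J_K$ invariantly under the stabilizer $S$ of $K$, for one
component in each orbit. If $S=1$, take all points above a fixed solid point of $K$.

Suppose that $S\ne1$. Let $J_K$ consist of the points $y\in K$ which are comparable
with $sy$ for some $s\in S\setminus\{1\}$. Replacing $s$ by its inverse, we may
assume that $y\leqslant sy$. If $y'\geqslant y$, then $y'$ and $sy'$ both lie above
$y$, so $J_K$ is upward closed. Similarly, $y\vee sy\in J_K$ for every $y\in K$ and
every $s\in S\setminus\{1\}$.

Suppose that $y_1,y_2\in J_K$ are incomparable, and choose $s_i\ne1$ with
$y_i\leqslant s_iy_i$. The point $m=y_1\vee y_2$ is a branch point, so $s_im\ne m$.
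Both $m$ and $s_im$ lie above $y_i$. If $s_im<m$, then $s_im$ lies in the direction
of $y_i$ at $m$. If $s_im>m$, then $s_i^{-1}m$ lies in that direction, because it
and $y_i$ are both below $m$ and above $s_i^{-1}y_i$. In either case, one of the
points $s_i^{\pm1}m$ lies above $m$. So $m$ is essential, which is a contradiction.
Thus $J_K$ is a chain.

A least element $j$ of $J_K$ would be fixed by $S$, hence virtual. It would then
have a unique direction below it. For $y$ in that direction, $y\vee sy$ would be a
smaller element of $J_K$. So $J_K$ has no least element. It follows that no $y\in K$
lies below all of $J_K$, since $y\vee sy$ would then be least. Given
$y\in K\setminus J_K$, choose $j\in J_K$ which is not above $y$. Then $y\vee j$ is
the least point of $J_K$ above $y$.
\end{proof}

\begin{lemma}\label{lem:induce}
Let $A\leqslant G$, and suppose that $G/A$ has a $G$-invariant linear order. Let $X$
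be a $G$-tree and $Y$ an $A$-tree. Let $Z$ be a common $A$-subtree without
inversions, such that $\Ess_A(Y)\subseteq Z$. Then the $G$-set
\[
 X'=X\sqcup\bigl(G\times_A(Y\setminus Z)\bigr)
\]
can be made into a $G$-tree in which $X$ and $Y$ are subtrees and
$\Ess_G(X')\subseteq X$.
\end{lemma}
\begin{proof}
Let $W$ be the union of $\hull_Y(Z)$ and the chains $J_K$ of Lemma~\ref{lem:comb}.
It is convex and $A$-invariant. Every point of $Y$ has a gate in $W$, and both
directions at a virtual point of $W$ meet $W$.

We divide $W\setminus Z$ into linearly ordered \emph{blocks}. Each point of
$\hull_Y(Z)\setminus Z$ induces a cut of $Z$, and the points inducing the same cut
form a \emph{gap block} $J$. Since $Z$ has no inversions, we can choose one side
$L_J$ of this cut equivariantly. The chains $J=J_K$ are the \emph{end blocks}, and
for them we put $L_J=Z$. Each block is oriented away from $L_J$.

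Let $y$ lie in an end block and let $w\in\hull_Y(Z)$. Since $y$ has no gate in
$\hull_Y(Z)$, the direction of $y$ at any point of this hull meets $Z$. Choose
$z\in Z$ in the direction of $y$ at $w$. Then $\med(w,z,y)$ either equals $z$ or
sees $Z$ in three directions. So $[w,y]\setminus\{w\}$ meets $Z$. It follows that
$Z\cap[w,y]$ is a ray, and that an end block is separated from every other block by
a point of $Z$. Two distinct gap blocks induce different cuts, so they too are
separated by a point of $Z$.

\smallskip
\emph{Step 1: assigning a cut of $\overline X$ to each block.}
Let $J$ be a block and $z\in Z$. The direction of $Y$ at $z$ which contains $J$
meets $Z$. It therefore determines a direction $\omega_J(z)$ of $\overline X$ at $z$.
Put
\[
 R_J=\bigcap_{l\in L_J}\omega_J(l).
\]
For $l,l'\in L_J$ and $y\in J$, the point $l''=\med(l,l',y)$ belongs to $L_J$, and
$\omega_J(l'')\subseteq\omega_J(l)\cap\omega_J(l')$. So the complement of $R_J$ is a
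directed union of convex sets. Thus $R_J$ and its complement are both convex, and
$R_J\cap Z=Z\setminus L_J$. For an end block, $R_J$ contains every upper bound in
$\overline X$ of the ray $Z\cap[l,y]$. In all cases, therefore,
$(\overline X\setminus R_J,R_J)$ is a cut.

Seen from any $z\in Z$, a point inserted at this cut lies in the direction
$\omega_J(z)$. Since distinct blocks are separated by a point of $Z$, they are
assigned distinct cuts.

\smallskip
\emph{Step 2: inserting the blocks.}
Let $gJ$ denote the copy of $J$ in $G\times_A(Y\setminus Z)$ given by $g\in G$.
Assign to it the cut $(\overline X\setminus gR_J,gR_J)$. By Step~1, distinct copies
assigned to the same ordered cut $(L,R)$ have distinct cosets $gA$. Concatenate them
in the order of $G/A$, each with its own orientation, to obtain a linear order
$I_{L,R}$. Between $L$ and $R$, insert $I_{L,R}$ followed by the reverse of
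$I_{R,L}$. This rule is symmetric in $L$ and $R$, and it is $G$-invariant. Delete
the leaves $\overline X\setminus X$, and call the resulting tree $X_1$.

The inclusion of $W$ in $X_1$ preserves betweenness. For the directions at a point
of $Z$, this is the last paragraph of Step~1. A point of a block $J$ has two sides,
and the points of $Z\cup J$ lie on the correct sides by construction. Any other
block lies, in both trees, on the same side as a point of $Z$ separating it from $J$.

\smallskip
\emph{Step 3: attaching the remaining points.}
For $w\in W$, let $Y_w$ be the set of points of $Y$ with gate $w$. Then $Y$ is
obtained from $W$ by attaching $Y_w$ at $w$ for each $w$. If $w$ is virtual, then
$Y_w=\{w\}$. For each element of $G\times_AW$, represented by $(g,w)$, attach the
copy $gY_w$ to $X_1$ at $gw$. The result is a tree with underlying set $X'$, in which
$X$ and $Y$ are subtrees.

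Nothing was attached at a virtual point, and the solid points have trivial
stabilizers. So $X'$ is a $G$-tree. A point of $X_1\setminus X$ sees $X_1$, and hence
its own orbit, in at most two directions. A nontrivial attached copy $gY_w$ has
trivial stabilizer, because $w$ is solid. So a point of $X'\setminus X_1$ sees its
orbit in at most one direction. Hence $\Ess_G(X')\subseteq X$.
\end{proof}

\begin{proposition}\label{prop:amalgam}
Let $A$ be a common subgroup of $G$ and $B$, such that $G/A$ and $B/A$ have invariant
linear orders. Let $X$ be a $G$-tree and $Y$ a $B$-tree. Let $Z$ be a common
$A$-subtree without inversions, which contains $\Ess_A(X)$ and $\Ess_A(Y)$. Suppose
that the bipartite graph with
\[
 \text{vertex set }\ (G\backslash X^\bullet)\sqcup(B\backslash Y^\bullet)
 \qquad\text{and edge set }\ A\backslash Z^\bullet
\]
is a forest. Then there is a $(G*_AB)$-tree $U$ containing $X$ as a $G$-subtree and
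$Y$ as a $B$-subtree, compatibly on $Z$, such that
\[
 \Ess_G(U)\subseteq X,\qquad\Ess_B(U)\subseteq Y .
\]
The orbits of solid points of $U$ correspond to the components of the forest. If
$G,B,X,Y$ are countable, then so is $U$.
\end{proposition}
\begin{proof}
Put $U_0=Y$, and let $U_1\supseteq U_0$ be the $G$-tree given by
Lemma~\ref{lem:induce}. We continue, alternating between $B$ and $G$. To obtain
$U_{j+2}$, apply Lemma~\ref{lem:induce} to the $B$-tree or $G$-tree $U_j$, the
$A$-tree $U_{j+1}$, and their common subtree $U_j$. This subtree has no
$A$-inversions, because it contains $Z$. By induction, the $G$-essential points of
the trees with odd index lie in $X$, and the $B$-essential points of those with even
index lie in $Y$. Hence all $A$-essential points lie in $Z$, and the lemma applies.

The union $U$ carries actions of $G$ and $B$ which agree on $A$, and it satisfies the
two inclusions. Consider the bipartite graph with vertex set
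$(G\backslash U^\bullet)\sqcup(B\backslash U^\bullet)$ and edge set
$A\backslash U^\bullet$. At every step, each $A$-orbit which joins the common subtree
generates its own new $G$-orbit or $B$-orbit. So this graph arises from the given
forest by repeatedly attaching leaves. It is therefore a forest with the same
components. These components correspond to the orbits of $G*_AB$ on $U^\bullet$.

It remains to check that the action on $U^\bullet$ is free. This holds for $G$ and for
$B$. Let $c_m\cdots c_1$ be a reduced word of $G*_AB$ with $m\geqslant2$. Let $z_0$ be
solid, and put $z_i=c_iz_{i-1}$. The edges $Az_{i-1}$ and $Az_i$ are distinct, since
$c_i\notin A$, and they share a vertex. The shared vertices alternate between the two
parts of the graph. So $Az_0,\ldots,Az_m$ is a path without backtracking in a forest,
and $z_m\ne z_0$.
\end{proof}

\section{The structure and its back-and-forth system}\label{sec:structure}

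\subsection{Skeletons and matches}
A \emph{regular pair} $(G,X)$ consists of a countable free group $G$ and a countable
$G$-tree $X$ without inversions, with $X^\bullet$ identified with $G$ acting on itself
by left multiplication. For finitely generated $A\leqslant G$, let $N(A)\subseteq G$
be the subtree generated by $A\cup\Ess_A(X)$. The \emph{skeleton} of $A$ is
\[
 \Sk(A)=N(A)\cup\{\text{mirrors of elements of }A\}.
\]
The mirrors lie in $\hull(A)$, so $\Sk(A)$ is an $A$-subtree. It has no inversions,
by Lemma~\ref{lem:mirror}. If $C\leqslant A$, then $\Sk(C)\subseteq\Sk(A)$, and
$\Sk(C)$ can be computed inside $\Sk(A)$.

\begin{lemma}\label{lem:nodes}
If $A$ has rank $k$, then $N(A)$ consists of at most $2k+1$ orbits of $A$, and $1$
sees $N(A)$ in at most $2k$ directions.
\end{lemma}
\begin{proof}
Take any finite set of representatives of distinct orbits in $N(A)$, including $1$.
Enlarge it to a finite set $P$ of the same kind, such that each of its points outside
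$A\cup\Ess_A(X)$ is the median of three points of $AP\cap(A\cup\Ess_A(X))$. In the
notation of Lemma~\ref{lem:index}, we have $v(z)\geqslant3$ for $z\in P\setminus\{1\}$.
That lemma gives $|P|+v(1)\leqslant2k+1$.
\end{proof}

A \emph{match} $\phi:A\to A'$ is an isomorphism between flats, together with an
equivariant isomorphism $\Sk(A)\to\Sk(A')$ extending it. We denote both maps by
$\phi$. The restriction of a match to a smaller flat is again a match. By
Lemma~\ref{lem:nodes}, a match is determined by finitely many of its values.

A \emph{problem} consists of a match $\phi:A\to A'$ and a flat $B=A*F$ such that
\begin{equation}\label{eq:separated}
 b\in B,\quad bN(A)\cap N(A)\ne\emptyset\quad\Longrightarrow\quad b\in A .
\end{equation}
A \emph{solution} is a match $\psi:A*F\to A'*F'$ which extends $\phi$ and maps $F$ onto
$F'$, together with a free factor $H*F'$ of $G$ such that $N(A')\subseteq H$.

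\begin{proposition}\label{prop:existence}
There is a regular pair $(G,X)$ in which every problem has a solution and which
contains a good sequence $(e_i)_{i<\omega}$.
\end{proposition}
\begin{proof}
Say that a regular pair $(G',X')$ \emph{extends} $(G,X)$ if $G$ is a free factor of
$G'$, the tree $X$ is a $G$-subtree of $X'$, and $\Ess_G(X')\subseteq X$. This relation
is transitive. Flats and skeletons do not change under extension, by (F1) and
Lemma~\ref{lem:mirror}. Hence matches, problems and solutions are preserved.

\begin{clm*}
Every problem in a regular pair $(G,X)$ has a solution in some extension.
\end{clm*}

Take a disjoint copy of $B=A*F$ and of $Y=\Sk(B)$. Use $\phi$ to identify $A$ with
$A'$, and $Z=\Sk(A)$ with $\Sk(A')\subseteq X$. The required orders exist by (F4). By
\eqref{eq:separated}, every vertex in $B\backslash Y^\bullet$ lies on at most one edge,
so the graph in Proposition~\ref{prop:amalgam} is a forest. We obtain a tree for the
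free group $G*_AB=G*F'$, where $F'$ is the copy of $F$. By Lemma~\ref{lem:nodes}, it
has finitely many orbits of solid points.

Suppose that a solid point $z$ lies outside the orbit of the base point. Apply
Proposition~\ref{prop:amalgam} over the trivial subgroup, with $\mathbb Z$ acting on the
line $\mathbb Z$ as the second tree. Identify two consecutive points of this line with
the base point and $z$. This adds one free generator and merges the two orbits. After
finitely many such steps there is only one orbit. Now insert virtual points at the
inverted cuts.

The resulting pair is regular and extends $(G,X)$. The group $B'=A'*F'$ is a flat, by
(F3). None of the steps created a $B'$-essential point outside the copy of $Y$. This
copy has no inversions, so it also contains the mirrors of $B'$. It is therefore equal
to $\Sk(B')$. Taking $H=G$ gives a solution, and the claim is proved.

Start with the free group on $(e_i)_{i<\omega}$ and its Cayley tree, in which all points
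are solid. A regular pair has only countably many problems. So there is a chain of
extensions of length $\omega$ in which every problem of every stage is eventually
solved. The union of the groups is free, with each stage as a free factor. The union of
the trees has no inversions, since an inverted cut would restrict to an inverted cut at
some stage. Thus the union is a regular pair which extends every stage. Each of its
problems is a problem at some stage, and the sequence $(e_i)$ remains good.
\end{proof}

We fix this pair from now on, and put
\[
 M=(G,\cdot,{}^{-1},1,\Bet),\qquad \Bet(x,y,z)\iff y\in[x,z].
\]

\subsection{Bounded closures}
For finitely generated $C\leqslant G$, let $c_n(C)$ be the flat generated by $N(C)$ and
by all algebraic extensions $E$ of $C$ with $d(E/C)\leqslant n$. Its rank is bounded in
terms of $n$ and $\rk C$. This follows from Lemma~\ref{lem:nodes} and
Proposition~\ref{prop:bound}(a), since $\gen{E,\cl(C)}$ is algebraic over $\cl(C)$. By
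(A3), the operation $c_n(C)$ is monotone in both $n$ and $C$. For a finite tuple
$\bar a$, let $c_n^r(\bar a)$ be the result of applying $c_n$ to $\gen{\bar a}$ exactly
$r$ times.

If $\phi:D\to D'$ is a match and $C\leqslant D$ is finitely generated, then
\begin{equation}\label{eq:transport}
 c_n(C)\leqslant D\ \text{ and }\ c_n(\phi C)\leqslant D'
 \quad\Longrightarrow\quad\phi(c_n(C))=c_n(\phi C).
\end{equation}
Indeed, $\phi$ maps $N(C)$ onto $N(\phi C)$, and it preserves $d$, $\cl$ and
algebraicity inside $D$.

\begin{definition}
Write $\bar a\sim_{n,r}\bar a'$ if there is a match $\phi:D\to D'$ with
$c_n^r(\bar a)\leqslant D$, $c_n^r(\bar a')\leqslant D'$ and $\phi(\bar a)=\bar a'$.
\end{definition}

This relation is symmetric, and it becomes finer as $n$ and $r$ increase.

\begin{proposition}\label{prop:forth}
For all $k,n',r'$ there are $n,r$ with the following property. If $\bar a$ and $\bar a'$
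are $k$-tuples with $\bar a\sim_{n,r}\bar a'$, then for every $y\in G$ there is
$y'\in G$ with $\bar ay\sim_{n',r'}\bar a'y'$.
\end{proposition}
\begin{proof}
Let $\ell$ bound the rank of $c_{n'}^{r'}$ on all $(k+1)$-tuples. Put
$n=\max\{n',\ell\}$ and $r=\ell+2$. Let $\phi$ witness $\bar a\sim_{n,r}\bar a'$, and put
$B_0=c_{n'}^{r'}(\bar ay)$.

The numbers $d(B_0/c_n^j(\bar a))$, for $1\leqslant j\leqslant r$, form a nonincreasing
sequence in $\{0,\ldots,\ell\}$. So two consecutive ones are equal. Choose
$1\leqslant j<r$ such that the flats $A=c_n^j(\bar a)$ and $A^+=c_n(A)$ satisfy
\begin{equation}\label{eq:plateau}
 d(B_0/A)=d(B_0/A^+).
\end{equation}
Put $A'=\phi(A)$. By \eqref{eq:transport}, $\phi(A^+)=c_n(A')$.

Let $B=\cl(A\cup B_0)$. By \eqref{eq:plateau}, we have $V_B\cap V_{A^+}=V_A$, and hence
$B\cap A^+=A$. By (A1), some free factor of $B$ is algebraic over $A$. Since
$d(B/A)\leqslant\ell\leqslant n$, this free factor lies in $A^+$, so it equals $A$. Thus
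$B=A*F$ for some $F$ of rank $d(B_0/A)$. By \eqref{eq:plateau} and (F2),
$\gen{A^+,F}=A^+*F$. Condition \eqref{eq:separated} holds as well: if $b\in B$ and
$bz=z'$ with $z,z'\in N(A)$, then $b=z'z^{-1}\in B\cap A^+=A$.

So $\phi|_A$ and $B$ form a problem. Let $\psi:B\to B'=A'*F'$ and $H*F'$ form a
solution. Since $H$ is a free factor of $G$ containing $N(A')$, it contains $c_n(A')$, by
(A2) and (F1). Hence $c_n(A')*F'$ is a flat, by (F3). The maps $\phi|_{A^+}$ and
$\psi|_F$ combine to an isomorphism of groups
\[
 \chi:A^+*F\longrightarrow c_n(A')*F',
\]
which agrees with $\psi$ on $B$.

\begin{clm*}
If $C\leqslant B$ is finitely generated and $c_{n'}(C)\leqslant B$, then
$c_{n'}(\psi C)\leqslant B'$.
\end{clm*}

We have $N(\psi C)=\psi(N(C))\subseteq B'$. Let $E'$ be algebraic over $\psi C$, with
$d(E'/\psi C)\leqslant n'$. By (A3) and (A2), the group $\gen{E',B'}$ is algebraic over
$B'$ and lies in $H*F'$. By (A4) and (F3), it equals $A_1*F'$, where $A_1$ is algebraic
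over $A'$ and $d(A_1/A')\leqslant n'$. So $E'$, and therefore $\cl(E')$, lies in the flat
$c_n(A')*F'$.

The group $E=\chi^{-1}(E')$ is algebraic over $C$. It lies in $\chi^{-1}(\cl(E'))$, so
$d(E)\leqslant d(E')$. Also $d(C)=d(\psi C)$, because $\psi$ is an isomorphism of flats.
Hence $d(E/C)\leqslant n'$, and $E\leqslant c_{n'}(C)\leqslant B$. Thus $E'\leqslant B'$.
Since $B'$ is a flat, the claim follows.

Put $y'=\psi(y)$. By the claim and \eqref{eq:transport}, induction on $t\leqslant r'$
gives $\psi(c_{n'}^t(\bar ay))=c_{n'}^t(\bar a'y')$. So $\psi$ witnesses
$\bar ay\sim_{n',r'}\bar a'y'$.
\end{proof}

\begin{cor}\label{cor:local}
For every formula $\varphi(\bar y)$ there are $n,r$ such that
$\bar a\sim_{n,r}\bar a'$ implies
$M\models\varphi(\bar a)\leftrightarrow\varphi(\bar a')$.
\end{cor}
\begin{proof}
Use induction on $\varphi$. Matches preserve atomic formulas. For a Boolean combination,
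take the largest of the relevant values of $n$ and $r$. For a quantifier, apply
Proposition~\ref{prop:forth} and symmetry.
\end{proof}

\section{Failure of generic transitivity}\label{sec:failure}

Call $x\in G\setminus\{1\}$ \emph{transverse} to a finitely generated subgroup $A$ if
$x$ and $x^{-1}$ lie in distinct directions at $1$, neither of which meets $N(A)$. We
shall use the following elementary property of trees. If each of
$z_1,\ldots,z_{m-1}$ lies strictly between its two neighbours in the sequence
$z_0,\ldots,z_m$, then the points of the sequence are distinct and lie in this order on
$[z_0,z_m]$.

\begin{lemma}\label{lem:pingpong}
Let $x$ be transverse to $A$, and put $H=\gen{A,x}$. Then $H=A*\gen x$ and
$\Sk(H)=H\cdot\Sk(A)$. As an $H$-tree, $\Sk(H)$ is obtained from the disjoint copies
$h\Sk(A)$, for $hA\in H/A$, by joining $h$ to $hx$ by an edge for each $h\in H$.
\end{lemma}
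\begin{proof}
Build a tree $Y$ as described, using the abstract group $A*\gen x$. Call the copies of
$\Sk(A)$ and the connecting edges its \emph{pieces}. There is a natural equivariant map
$Y\to X$. At a point $h$, the three pieces containing $h$ are sent into disjoint sets of
directions, by transversality. By the property just recalled, the map is an embedding.
Hence $H=A*\gen x$, and we may regard $Y$ as an $H$-subtree of $X$. Clearly
$Y\subseteq\Sk(H)$.

A cut of $Y$ divides exactly one piece, and an element inverting the cut stabilizes that
piece. Connecting edges have trivial stabilizers, and $\Sk(A)$ has no inversions. So $Y$
has no inversions, and by Lemma~\ref{lem:mirror} it contains all mirrors of $H$. It
remains to show that $Y$ contains every $z\in\Ess_H(X)$.

Put $W=\hull(Y)$. If $z\in W$, then $z$ sees $Y$ in three directions, so $z\in Y$.
Suppose instead that $z$ lies in a component $K$ of $X\setminus W$, and let $S$ be the
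stabilizer of $K$ in $H$. Two directions below $z$ contain points $s_1z$ and $s_2z$ of its
orbit. Then $s_1,s_2\in S$, and $s_1^{-1}z$ lies above $z$. So $z\in\Ess_S(X)$.

Collapse the copies of $\Sk(A)$ in $Y$ to points. This gives a simplicial tree
$\mathcal B$. The group $H$ acts freely on its edges, and the vertex stabilizers are the
conjugates of $A$. For each $h\in H$, the point $m_h=\med(z,h,hx)$ depends only on $K$
and $h$. If $m_h\notin\{h,hx\}$ for some $h$, then $m_h$ is a branch point of $X$ and is
the gate of $K$. In this case $S=1$.

Otherwise, orient each edge $\{h,hx\}$ of $\mathcal B$ towards $m_h$. This orientation is
$S$-invariant, and at most one edge leaves each vertex. So all the arrows lead to one
vertex or to one end of $\mathcal B$, which is fixed by $S$. The stabilizer of an end is
cyclic, because edge stabilizers are trivial.

Thus $S$ is cyclic or lies in some conjugate $hAh^{-1}$. The first case contradicts
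Lemma~\ref{lem:index}. In the second case $z\in h\Ess_A(X)\subseteq Y$, contrary to the
choice of $K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
A good sequence exists by Proposition~\ref{prop:existence}. Given $\varphi(x;y)$, choose
$n,r$ as in Corollary~\ref{cor:local}. For a tuple $b$ in $M$, put $A_0=\cl(b)$ and
$A_{j+1}=c_n(A_j)$. Call $x\in G$ \emph{generic over $b$} if it is transverse to $A_r$
and is $n$-free over each of $A_0,\ldots,A_r$.

The ranks of $A_0,\ldots,A_r$ are bounded in terms of $\varphi$. Each direction at $1$
contains at most one of the elements $a_i^{\pm1}$ of a good sequence. So, by
Lemma~\ref{lem:nodes} and Proposition~\ref{prop:bound}(b), there is $m_\varphi$,
independent of $b$, such that at most $m_\varphi$ terms of any good sequence fail to be
generic over $b$. It suffices to show that $\varphi(x;b)$ has the same truth value for
all $x$ generic over $b$.

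For such an $x$, each $H_j=A_j*\gen x$ is a flat, and $x$ is transverse to each $A_j$.
Let $j<r$. By Lemma~\ref{lem:pingpong},
\[
 N(H_j)=H_j\cdot N(A_j)\subseteq H_{j+1}.
\]
Since $x$ is $n$-free over $A_j$, every algebraic extension $E$ of $H_j$ with
$d(E/H_j)\leqslant n$ also lies in $H_{j+1}$. Hence $c_n(H_j)\leqslant H_{j+1}$, and so
$c_n^r(xb)\leqslant H_r$.

Let $x'$ also be generic over $b$. By Lemma~\ref{lem:pingpong}, the isomorphism
$A_r*\gen x\to A_r*\gen{x'}$ which fixes $A_r$ and sends $x$ to $x'$ extends to a match.
Thus $xb\sim_{n,r}x'b$, and Corollary~\ref{cor:local} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:main} and Lemma~\ref{lem:criterion}, all good sequences converge
to a type $p$ which is fim over $M$. The terms of the good sequence $(e_i)$ are distinct,
so $p$ is not realized. This proves (i). The sequence $(e_i^{-1})$ is also good, so
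$\check p=p$.

For (ii), first let $g\in M$. Extend $(e_i)$ to a basis of $G$. Discard the finitely many
$e_i$ which occur in the reduced word for $g$, or for which $e_i$ or $e_i^{-1}$ shares a
direction at $1$ with $g$ or $g^{-1}$. For distinct remaining indices $i$ and $j$, the
points
\[
 1,\quad e_i,\quad e_ig,\quad e_ige_j
\]
lie in this order on a segment; the middle two coincide if $g=1$. So $e_ige_j$ lies in
the direction of $e_i$, and its inverse lies in the direction of $e_j^{-1}$. Let
$(i_t,j_t)_{t<\omega}$ be disjoint pairs of distinct remaining indices. Replacing each
$e_{i_t}$ by $e_{i_t}ge_{j_t}$ gives another basis. Hence the sequence
$(e_{i_t}ge_{j_t})_{t<\omega}$ is good.

For $b$ in $M$, the truth value of $\varphi(x;b)$ in $p*\delta_g*p$ is
\[
 \lim_j\lim_i\ \varphi(e_ige_j;b).
\]
If this differed from its value in $p$, we could choose the pairs $(i_t,j_t)$ so that
every $\varphi(e_{i_t}ge_{j_t};b)$ disagrees with $p$. That would contradict the
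convergence of good sequences. So the two values agree for all $g$ and $b$ in $M$. Since
$p$ is definable over $M$, this is a first-order statement over $M$, and it holds in
$\FC$. This proves (ii).

For (iii), note that for each $g\ne1$ in $M$, almost all $e_i$ satisfy
\begin{equation}\label{eq:new-direction}
 \Bet(g,1,x)\wedge\Bet(g,1,x^{-1}).
\end{equation}
By definability, \eqref{eq:new-direction} belongs to $p$ for every $g\ne1$ in $\FC$. Let
$g,h\in G(\FC)$ with $g\ne1$, and let $a\models p|Mgh$. Apply \eqref{eq:new-direction} to
$g^{-1}$, and also to $h$ if $h\ne1$. It shows that $1,g,ga,gah$ lie in this order on a
segment. Hence $\Bet(g,1,gah)$ fails, whereas $\Bet(g,1,x)\in p$. So
$\delta_g*p*\delta_h\ne p$. The case $h\ne1$ follows by inversion, since $\check p=p$.

Finally, $\stab_{\mathrm r}(p)=\{1\}$ by (iii), and the formula $x\ne1$ belongs to $p$.
So $p$ is not generically transitive.
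\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:support}]
A translate of a fim type is fim, and a convex combination of two fim measures is fim
\cite{CGH23}. So $q$ and $\mu$ are fim. By Theorem~\ref{thm:main}(ii),
\[
 p*p=q*p=p,\qquad p*q=q*q=q .
\]
Hence $q$ and $\mu$ are idempotent. By Theorem~\ref{thm:main}(iii), we have $q\ne p$ and
$\check q=\delta_{g^{-1}}*p\ne q$. Thus $\supp(\mu)=\{p,q\}$ and $\mu*p=p\ne\mu$. The
singletons $\{p\}$ and $\{q\}$ are both minimal left ideals of the support.
\end{proof}

The theory of $M$ has the strict order property, as witnessed by the order $\Bet(1,x,y)$.
We do not know whether the conjecture can fail in a theory without this property.

\appendix
\section{The rank of a flat}\label{app:rank}

Fact~\ref{fact:rank} is due to Jaikin-Zapirain \cite{Jai24}, who works with the Linnell
division ring and passes through characteristic two. We give a direct proof for the ring
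$\mathcal D$ used here. It applies Lemma~\ref{lem:count} to the balls of an ultrametric
space, in the manner of the index arguments of \cite{GL95,GJLL98}.

\begin{proof}[Proof of Fact~\ref{fact:rank}]
Identify the vertices of the Schreier graph of $A$ with their images in $V/V_A$. Let
$\Gamma$ be a finite connected subgraph containing $0$. Choose a finite
$\Sigma_0\subseteq\Sigma$ which contains the labels of $\Gamma$ and satisfies
$V_A\subseteq V_{\Sigma_0}$. Enlarge $\Gamma$ by the edges from $0$ to $x\cdot0$, for
$x\in\Sigma_0$. Let $S$ be the vertex set of $\Gamma$, and let $S_x\ne\emptyset$ be the
set of initial vertices of its $x$-edges.

The set $S$ lies in $U=V_{\Sigma_0}/V_A$, on which $\gen{\Sigma_0}$ acts affinely. Choose
$\Sigma_1\subseteq\Sigma_0$ such that the images of the vectors $\partial x$, for
$x\in\Sigma_1$, form a basis of $U$. Then $|\Sigma_1|=|\Sigma_0|-d(A)$. In this basis, an
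element of $U$ is a rational-valued function with well-ordered support on
$\Lambda=\Sigma_1\times G$, ordered lexicographically.

A \emph{ball of level} $\lambda\in\Lambda$ is a class of the relation of agreement at all
indices below $\lambda$. We regard the level as part of the ball. The coefficient at
$\lambda$ divides the ball into \emph{branches}. An element $g\in\gen{\Sigma_0}$ sends
balls of level $(x,h)$ to balls of level $(x,gh)$, and it sends branches to branches. So
the action on balls is free.

Let $K$ be the set of balls meeting $S$. For $\beta\in K$, let $f(\beta)+1$ be the number
of branches of $\beta$ meeting $S$. Define $K_x$ and $f_x$ from $S_x$ in the same way. Any
two distinct points are separated into different branches by exactly one ball. Counting
leaves in the resulting finite rooted trees gives $\sum f=|S|-1$ and $\sum f_x=|S_x|-1$.
Lemma~\ref{lem:count} therefore yields
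\begin{equation}\label{eq:rank}
 |\Sigma_0|-\rk\pi_1(\Gamma)
 =(|S|-1)-\sum_{x\in\Sigma_0}(|S_x|-1)\geqslant\sum_C\max_Cf .
\end{equation}

For $x\in\Sigma_1$, let $\beta_x$ be the ball of level $(x,1)$ containing $0$. It contains
$x\cdot0$ in a different branch, so $f(\beta_x)\geqslant1$. The balls $\beta_x$ lie in
distinct orbits, and hence in distinct components. So the right side of \eqref{eq:rank}
is at least $|\Sigma_1|$, and $\rk\pi_1(\Gamma)\leqslant d(A)$. The groups $\pi_1(\Gamma)$
are free factors of $A$, and they exhaust it. Thus $\rk A\leqslant d(A)$. The reverse
inequality always holds.

Now take $\Gamma$ so large that $\pi_1(\Gamma)=A$. The left side of \eqref{eq:rank} is
then $|\Sigma_1|$. It follows that $f\leqslant1$, and that every ball with $f=1$ has the
form $g\beta_x$, which has level $(x,g)$. So the $|S|-1$ balls with $f=1$ have distinct
levels. Each of them contains two points of $S$ whose difference has that level as its
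leading index. These $|S|-1$ differences are linearly independent over $\mathbb Q$, so
$S$ is affinely independent. Every finite subset of $G/A$ lies in such a set $S$.
\end{proof}

\end{document}
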